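\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\sgn}{sgn}

\title{Uniform bounds for simplicial depth in growing dimension,\\ with applications to Liu's median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sample simplicial depth of a point in $\R^d$ is a U-statistic of order $d+1$ whose mean never exceeds $2^{-d}$. Existing uniform bounds reach this scale only when the sample size $n$ is exponential in $d$. We show that polynomially many observations suffice. Of the order of $d^3\log d$ are enough for every distribution. For log-concave distributions the required number is $d^2$, up to logarithmic factors.

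We then study the simplicial median of Gaussian data as $d\to\infty$. If it is defined through open simplices, it is asymptotically equivalent to the sample mean whenever $d^2\log^8n=o(n)$. Liu's original version, based on closed simplices, passes from inconsistency to full efficiency at the sharp threshold $n=(d+1)2^d$.
\end{abstract}

\section{Introduction}

Depth functions order the points of $\R^d$ from the center of a distribution outward, and their maximizers serve as multivariate medians; see Mosler and Mozharovskyi (2022) for a survey. Among the oldest and best known are Tukey's half-space depth and the simplicial depth of Liu (1990). The effect of the dimension on Tukey's median is well understood (Chen, Gao and Ren, 2018), and dimension-free bounds are available for the spatial depth (Gnettner, Yeon and Kokoszka, 2026). To our knowledge, the statistical theory of simplicial depth has remained confined to fixed dimension.

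Let $X_1,\ldots,X_n$ be i.i.d.\ with distribution $P$ on $\R^d$, and put $m=d+1$. The simplicial depth and its sample version are
\[
D(z)=\PP\big(z\in\inte\conv(X_1,\ldots,X_m)\big),\qquad
D_n(z)=\binom nm^{-1}\sum_{|K|=m}I\{z\in\inte\conv(X_i,\ i\in K)\}.
\]
A maximizer of $D_n$ is called a simplicial median. Liu's definition uses closed simplices, and we denote the corresponding sample depth by $\bar D_n$. If $P$ has a density, then $D_n(z)=\bar D_n(z)$ almost surely for each fixed $z$.

Wagner and Welzl (2001) proved that $D(z)\le 2^{-d}$, and equality holds at the center of a symmetric density (Wendel, 1962). Errors therefore have to be measured in units of $2^{-d}$. This paper addresses the following problem: \emph{how many observations are needed to estimate simplicial depth at this scale, and for the simplicial median to locate the center?} There are two obstacles:
\begin{enumerate}
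\item[(a)] the order $m$ of the U-statistic increases with the dimension, and
\item[(b)] the kernel of $2^dD_n$ has sup-norm $2^d$ and variance of order $2^d$ at the center.
\end{enumerate}

For fixed $d$, uniform consistency and the functional central limit theorem are due to Liu (1990), D\"umbgen (1992) and Arcones and Gin\'e (1993). Arcones, Chen and Gin\'e (1994) proved asymptotic normality of the median, and Jentsch, Nagy and Wendler (2026) studied resampling. The reduction of Hoeffding (1963) to $\lfloor n/m\rfloor$ independent simplices bounds the uniform error by $Cd\sqrt{\log(m)/n}$, which exceeds $2^{-d}$ unless $n>4^d$. This reduction cannot work for $n\ll2^d$, since so few independent simplices typically miss a given point altogether.

U-processes of growing order go back to Heilig and Nolan (2001). Minsker and Yao (2026) analyzed the half-space median of subsample means by bounding the higher-order terms of Hoeffding's decomposition uniformly through their moments, and we use this strategy as well. Their bounds contain terms of order $m/n$ times the sup-norm of the kernel, so by (b) they also require $n>2^d$ in our setting. Below we replace the sup-norm by a geometric constraint, which removes the exponential dependence on $d$.

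\subsection{Preview of the main results}

The inequality $D\le2^{-d}$ holds for \emph{every} probability measure, including mixtures of the empirical measure with arbitrary reweightings of $P$. We show that this fact controls the derivatives of the depth along the path joining the sample to the population. The result is a moment inequality for the remainder in Hoeffding's decomposition (Theorem~\ref{thm:moment}). It yields
\[
2^d\sup_z|D_n(z)-D(z)|=O_P\big(d\log^2n/\sqrt n\big)
\]
for log-concave $P$. The rate $d/\sqrt n$ cannot be improved, and a slightly weaker bound holds for all $P$ (Theorem~\ref{thm:uniform}).

For standard Gaussian data with sample mean $\bar X$, the next term of the decomposition gives
\[
2^dD_n(z)\approx1+\frac d\pi\big(\|\bar X\|^2-\|z-\bar X\|^2\big)
\]
near the origin. Hence the simplicial median is asymptotically efficient (Theorem~\ref{thm:median}). With closed simplices this remains true above the threshold $n=(d+1)2^d$, whereas below it the median is one of the observations (Theorem~\ref{thm:closed}).

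Section~\ref{sec:ineq} presents the inequalities and section~\ref{sec:median} treats the median. Background results and proofs are collected in the appendices.

\subsection{Notation}

The letters $C,C_0,C_1$ denote absolute constants, and $C$ may change from line to line. We write $[n]=\{1,\ldots,n\}$, $X_K=(X_i,\ i\in K)$, $(m)_r=m(m-1)\cdots(m-r+1)$ and $b_\ell(t)=\binom m\ell t^\ell(1-t)^{m-\ell}$. The U-statistic with kernel $h$ is $U_n(h)$, the $L_p$ norm is $\|\cdot\|_p$, and $\chi_k$ is the length of a standard Gaussian vector in $\R^k$. Set
\[
h_z(x_1,\ldots,x_m)=2^dI\{z\in\inte\conv(x_1,\ldots,x_m)\},\qquad F_n(z)=U_n(h_z)=2^dD_n(z),\qquad F(z)=2^dD(z).
\]
Limits are taken as $n\to\infty$ with $d=d(n)$. Outer expectations are used where measurability is in doubt.

\section{Moment and deviation inequalities for simplicial depth}
\label{sec:ineq}

Call a symmetric measurable kernel $h\ge0$ of order $m$ on a Polish space \emph{admissible} if
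\begin{equation}\label{eq:adm}
\int h(y_1,\ldots,y_s,\cdot)\,d\nu^{m-s}\le2^s
\end{equation}
for all $0\le s\le m$, all points $y_1,\ldots,y_s$ and all probability measures $\nu$. Each $h_z$ is admissible (Lemma~\ref{lem:adm}).

Given a probability measure $Q$, we use an interpolation in the manner of von Mises (1947):
\[
\phi(t)=\frac1{(n)_m}\sum_{i_1,\ldots,i_m\text{ distinct}}\int h\;d\bigotimes_{a=1}^m\big((1-t)\delta_{X_{i_a}}+tQ\big),\qquad0\le t\le1.
\]
This is a polynomial in $t$ with $\phi(0)=U_n(h)$. Moreover, $(-1)^j\phi^{(j)}(1)/j!=\binom mjU_n(\pi_jh)$, where
\[
\pi_jh(x_1,\ldots,x_j)=\int h\,d\big[(\delta_{x_1}-Q)\otimes\cdots\otimes(\delta_{x_j}-Q)\otimes Q^{m-j}\big]
\]
are the projections of Hoeffding (1948). By Taylor's formula,
\begin{equation}\label{eq:taylor}
U_n(h)=\sum_{j<r}\binom mjU_n(\pi_jh)+R_r([0,1]),\qquad
R_r(I):=\frac{(-1)^r}{(r-1)!}\int_It^{r-1}\phi^{(r)}(t)\,dt .
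\end{equation}

\begin{theorem}\label{thm:moment}
Let $h$ be admissible and let $X_1,\ldots,X_n$ be i.i.d.\ with law $Q$. Assume that $r\in\{1,3\}$, $m\ge2r$ and $n\ge2m^2$. Then for all $p\ge m$ and all intervals $I\subseteq[0,b]\subseteq[0,1]$,
\[
\|R_r(I)\|_p\le C\left(\sqrt{\frac{pmb}n}+\frac{pmb}n\right)^r .
\]
\end{theorem}

\begin{remark}
For $r=b=1$ and $m\le p\le n/m$, the theorem gives $\|U_n(h)-\E h\|_p\le C\sqrt{pm/n}$. This is the familiar bound for a kernel with values in $[0,1]$, although here $\|h\|_\infty$ may be exponential in $m$. The factor $b$ matters for uniform bounds. The process $z\mapsto R_r(I)$ is rough when $I$ is close to $0$, but there the theorem allows for much finer nets.
\end{remark}

\begin{theorem}\label{thm:uniform}
\textbf{(a)} For every Borel probability measure $P$ on $\R^d$ and every $n\ge2m^2$,
\[
\E\sup_{z\in\R^d}|D_n(z)-D(z)|\le C\,2^{-d}\sqrt{\frac{d^3\log(d+1)}n}.
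\]
\textbf{(b)} If $P$ has a log-concave density and $d^2\log^4n\le n$, then
\[
\sup_{z\in\R^d}|D_n(z)-D(z)|=O_P\big(2^{-d}\omega_n\big),\qquad\omega_n:=\frac{d\log^2n}{\sqrt n}.
\]
\textbf{(c)} Let $P$ be standard Gaussian, and let $\tilde D$ be any translation equivariant estimator of $D$, for instance $D_n$. With probability at least $1-(\sqrt e/3)^d$,
\[
\sup_{z\in\R^d}|\tilde D(z)-D(z)|>\frac{2^{-d}}{32}\min\Big(1,\frac d{\sqrt n}\Big).
\]
\end{theorem}

Thus, for log-concave distributions, the error is $o_P(2^{-d})$ when $d^2\log^4n=o(n)$. This fails, already in the Gaussian case, when $n=O(d^2)$.

\section{Statistical applications: the simplicial median}
\label{sec:median}

In this section $P=N(\mu,\Sigma)$ with $\Sigma$ non-singular, and $\|x\|_\Sigma=\|\Sigma^{-1/2}x\|$.

\begin{theorem}\label{thm:median}
Assume that $d\to\infty$ and $d^2\log^8n=o(n)$.

\noindent\textbf{(a)} Uniformly over $\|z-\mu\|_\Sigma\le r_n:=n^{-1/4}\log^2n$,
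\[
2^dD_n(z)=1+\frac d\pi\Big(\|\bar X-\mu\|_\Sigma^2-\|z-\bar X\|_\Sigma^2\Big)+o_P(1)\Big(\frac{d^2}n+d\,\|z-\mu\|_\Sigma^2\Big).
\]
\textbf{(b)} For every nonnegative sequence $\gamma_n=o(d^2/n)$,
\[
\sup\big\{\|z-\bar X\|_\Sigma:\ 2^dD_n(z)\ge2^d\max D_n-\gamma_n\big\}=o_P\big(\sqrt{d/n}\big).
\]
\end{theorem}

The theorem has the following consequences.
\begin{enumerate}
\item[(i)] Every simplicial median $\hat\mu$ satisfies $n\|\hat\mu-\mu\|_\Sigma^2/d\to1$ in probability, exactly as the sample mean does.
\item[(ii)] Let $\hat\mu$ be the barycenter of the set of maximizers, which is open and bounded. By affine equivariance, $\Sigma^{-1/2}(\hat\mu-\bar X)$ has a rotation invariant law. Its component in any fixed direction is therefore $o_P(n^{-1/2})$. Hence $\sqrt n\ip{u}{\hat\mu-\mu}/\sqrt{u^T\Sigma u}\to N(0,1)$ in distribution for every deterministic sequence $u\ne0$.
\item[(iii)] The maximal depth satisfies $2^d\max D_n=1+(1+o_P(1))\,d^2/(\pi n)$.
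\end{enumerate}

We turn to Liu's original definition. Each observation is a vertex of a fraction $m/n$ of all simplices, so closed simplices inflate its depth. Burr, Rafalin and Souvaine (2006) discussed this effect in finite samples. In growing dimension it produces a sharp transition.

\begin{theorem}\label{thm:closed}
Assume that $d\to\infty$ and $d^2=o(n)$, and let $\kappa_n=(d+1)2^d/n$.

\noindent\textbf{(a)} Suppose that $\liminf\kappa_n>1$. For all large $n$, almost surely every maximizer of $\bar D_n$ is one of the observations. With probability tending to one, every maximizer $z$ satisfies $\|z-\mu\|_\Sigma\ge\sqrt d/4$.

\noindent\textbf{(b)} Suppose that $\limsup\kappa_n<1$. Then $\|z-\bar X\|_\Sigma=o_P(\sqrt{d/n})$ uniformly over the maximizers $z$ of $\bar D_n$.
\end{theorem}

The first assertion of (a) holds for every distribution with a density. The two definitions thus differ greatly. The closed version fails once $d$ exceeds roughly $\log_2n-\log_2\log_2n$, while the open version stays efficient almost up to $d=\sqrt n$.

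\section{Conclusion and discussion}

We have determined, up to logarithmic factors, the sample size needed to estimate the simplicial depth of a log-concave distribution. We have also shown that the Gaussian simplicial median is efficient in growing dimension, and found the exact threshold for Liu's original estimator.

Three questions remain unresolved. We have not optimized the logarithmic factors. For arbitrary distributions, our bounds on the sample size leave a gap between $d^2$ and $d^3\log d$. Finally, we do not know whether the maximizer of $D_n$ is consistent when $\sqrt n\le d\ll n$. By Theorem~\ref{thm:uniform}(c), a proof in that range cannot rest on uniform approximation of $D$.

\appendix

\section{Technical background}

\subsection{Moment and concentration bounds}

The first lemma is Bernstein's inequality when $r=1$. When $r=3$, it is Theorem 4 of Adamczak (2006), specialized to identical kernels.

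\begin{lemma}\label{lem:adamczak}
Let $r\in\{1,3\}$, and let $g$ be a bounded function of $r$ variables whose $Q$-integral in each variable vanishes. Let $\bar g$ be the average of $g$ over the product of $r$ independent samples of size $N$ from $Q$. For $E\subseteq[r]$ and a partition $\mathcal J$ of $E$, put
\[
\|g\|_{\mathcal J}=\sup\Big|\int g\prod_{B\in\mathcal J}f_B(x_B)\,dQ^E\Big|,
\]
where the supremum is over all $f_B$ with $\|f_B\|_2\le1$ and all values of the variables outside $E$. Then for $p\ge2$,
\[
\|\bar g\|_p\le C\max_{E,\mathcal J}\ (p/N)^{r-|E|}N^{-|E|/2}p^{|\mathcal J|/2}\|g\|_{\mathcal J}.
\]
\end{lemma}

\begin{lemma}[see Theorem 3.12 in Koltchinskii, 2011]\label{lem:kolt}
Let $\mathcal G$ be a class of functions with $|g|\le M$, $\int g\,dP=0$ and $\int g^2dP\le\sigma^2$, where $M^2/N\le\sigma^2\le M^2$. Suppose that for some $a\ge e$ and $v\ge1$, and for every probability measure $\nu$, the $L_2(\nu)$ covering numbers of $\mathcal G$ are at most $(aM/\eps)^v$ for $\eps\le M$. Then, with $V=v\log(aM/\sigma)$,
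\[
\E\sup_{g\in\mathcal G}\Big|\frac1N\sum_{i=1}^Ng(X_i)\Big|\le C\Big(\sigma\sqrt{V/N}+MV/N\Big).
\]
\end{lemma}

\subsection{Log-concave and Gaussian distributions}

Let $X$ have an isotropic log-concave density $f$ on $\R^d$. We need three facts:
\begin{equation}\label{eq:lc}
\inf_{\|w\|\le1/9}f(w)\ge e^{-Cd}\sup f,\qquad
\PP(\|X\|>n)\le e^{1-n/\sqrt d},\qquad
\PP(\operatorname{dist}(X,L)\le s)\le(Cs)^c,
\end{equation}
where $L$ is any affine subspace of codimension $c$. They follow from Theorem 5.14 and Lemma 5.17 of Lov\'asz and Vempala (2007). For the last one, note that the $c$-dimensional marginals have densities bounded by $2^{8c}c^{c/2}$.

If $Z$ is standard Gaussian in $\R^c$, then the inequalities of Anderson and Chernoff give
\begin{equation}\label{eq:ball}
\PP(\|Z-a\|\le s)\le\big(s\sqrt{e/c}\big)^c\qquad\text{for all }a\in\R^c .
\end{equation}

\subsection{Random simplices}

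\begin{lemma}\label{lem:adm}
The kernel $h_z$ is admissible for every $z\in\R^d$.
\end{lemma}

\begin{proof}
Wagner and Welzl (2001) proved that $d+1$ independent points from an absolutely continuous law contain a given point in their convex hull with probability at most $2^{-d}$. The set $\{h_z>0\}$ is open. Convolving $\nu$ with a Gaussian law of vanishing variance and using the portmanteau theorem, we obtain \eqref{eq:adm} for $s=0$ and every $\nu$.

Let $1\le s<d$. If $h_z(y,x)>0$, then the vectors $y_1-z,\ldots,y_s-z$ are linearly independent. After projection along their span, the origin is interior to the convex hull of the $d-s+1$ vectors $x_i-z$. The case $s=0$ in dimension $d-s$ now gives the bound $2^d2^{-(d-s)}=2^s$. For $s\ge d$, use $h_z\le2^d$.
\end{proof}

\begin{lemma}\label{lem:pop}
If $P=N(0,I_d)$, then $F(0)=1$ and
\[
1-F(z)\ge\frac2\pi\big(1-e^{-m\|z\|^2/2}\big).
\]
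Moreover, $\sup_{\|z\|\ge1}F(z)\to0$ as $d\to\infty$.
\end{lemma}

\begin{proof}
Take $z=se_1$. Let $Y$ be an $m\times d$ standard Gaussian matrix with first column $y$, and let $\lambda$ be a unit normal to its column span. The event $\Omega$ that the origin is interior to the convex hull of the rows is the event that all $\lambda_i$ have the same sign. It has probability $2^{-d}$. A change of measure gives
\[
F(z)=e^{-ms^2/2}\,\E\big[e^{-s\ip{\mathbf 1}{y}}\,\big|\,\Omega\big].
\]
Given $\lambda$, the vector $y$ is $\chi_m$ times an independent uniform unit vector in the $d$-dimensional space $\lambda^\perp$. On $\Omega$, the projection of $\mathbf 1$ onto $\lambda^\perp$ has squared length $m-\|\lambda\|_1^2=d(1-V)$, where $V=(\|\lambda\|_1^2-1)/d\in[0,1]$.

Since $\E\chi_m^{2k}/\E\chi_d^{2k}\le(m/d)^k$, the conditional even moments of $\ip{\mathbf 1}{y}$ are at most those of $N(0,m(1-V))$. Its odd moments vanish. Hence $F(z)\le\E e^{-ms^2V/2}$.

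Finally, $\E|\lambda_1\lambda_2|=2/(\pi m)$ gives $\E V=2/\pi$, and the first claim follows from convexity in $V$. The second follows because $V\to2/\pi$ in probability.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm:moment}}

Fix $t\in(0,1]$ and a set $W\subseteq[n]$ with $|W|\ge m^2$. For a finite measure $\nu$ and $q\le m$, let $\Lambda_q(\nu)$ be the average of $\bigotimes_{a=1}^q((1-t)\delta_{X_{i_a}}+t\nu)$ over all $q$-tuples of distinct indices in $W$.

Suppose that $\nu\ge0$ has total mass $|\nu|$. Allowing repeated indices, we see that $\Lambda_q(\nu)$ is dominated by $|W|^q/(|W|)_q\le e^{q^2/|W|}$ times the $q$-th power of a measure of mass $1-t+t|\nu|$. Therefore \eqref{eq:adm} gives
\begin{equation}\label{eq:dom}
\int h(y_1,\ldots,y_{m-q},\cdot)\,d\Lambda_q(\nu)\le e^{q^2/|W|}\,2^{m-q}\,(1-t+t|\nu|)^q .
\end{equation}
In particular, the function $H(x_1,\ldots,x_r)=\int h(x_1,\ldots,x_r,\cdot)\,d\Lambda_{m-r}(Q)$ satisfies $0\le H\le8e$.

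The main step is the following estimate. Let $1\le j\le r$, fix $y=(y_1,\ldots,y_{r-j})$, and let $f_1,\ldots,f_j$ be $Q$-centered functions with $\|f_i\|_2\le1$. We claim that
\begin{equation}\label{eq:inj}
\Big|\int H(x_1,\ldots,x_j,y)\prod_{i=1}^jf_i(x_i)\,dQ^j\Big|\le C(mt)^{-j/2}.
\end{equation}
To prove it, put $q=m-r+j$. For $\zeta\in\mathbb C^j$, set $f=\sum_i\zeta_if_i$ and
\[
\psi(\zeta)=\int h(y,\cdot)\,d\Lambda_q\big((1+f)Q\big).
\]
Since $|1+u|\le1+\operatorname{Re}u+|u|^2/2$ for complex $u$, the measure $|1+f|Q$ has mass at most $1+\|f\|_2^2/2$. By \eqref{eq:dom}, $|\psi(\zeta)|\le C\exp(mt\|f\|_2^2/2)$. Thus the polynomial $\psi$ is bounded by an absolute constant on the polydisc $|\zeta_i|\le(mt)^{-1/2}$.

Cauchy's estimate gives $|\partial_1\cdots\partial_j\psi(0)|\le C(mt)^{j/2}$. This derivative equals $(q)_jt^j$ times the integral in \eqref{eq:inj}. As $(q)_j\ge(m/2)^j$, the claim follows.

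Now let $g=\pi_rH$, and let $\mathcal J$ be a partition as in Lemma~\ref{lem:adamczak}. Select one variable in each block and fix all other variables. Apply \eqref{eq:inj} to the selected variables, and then integrate over the remaining variables of each block using the Cauchy--Schwarz inequality. Centering in a fixed variable costs at most a factor of $2$. We obtain
\[
\|g\|_{\mathcal J}\le C(mt)^{-|\mathcal J|/2}.
\]

Split $[n]$ into $r$ blocks of size $N=\lfloor n/(2r)\rfloor$ and a remainder $W$, so that $|W|\ge n/2\ge m^2$. Let $\bar g$ be the average of $g$ over the product of the $r$ blocks. As in Hoeffding (1963), averaging over all permutations of the sample restores the complete statistic:
\begin{equation}\label{eq:avg}
\phi^{(r)}(t)=(-1)^r(m)_r\times\text{(average of $\bar g$ over permutations)}.
\end{equation}
Apply Minkowski's inequality, and then Lemma~\ref{lem:adamczak} conditionally on $X_W$. Since $p\ge mt$ and $|\mathcal J|\le|E|$, we get
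\[
\|\phi^{(r)}(t)\|_p\le Cm^r\Big(\sqrt{\frac p{nmt}}+\frac pn\Big)^r .
\]
The substitution $\tau=mt$ gives
\[
\|R_r(I)\|_p\le C\int_0^{mb}\Big(\sqrt{\frac{p\tau}n}+\frac{p\tau}n\Big)^r\frac{d\tau}\tau,
\]
and the theorem follows.\qed

\subsection{Proof of Theorem \ref{thm:uniform}}
\label{sec:proof2}

\paragraph{Part (a).}
Take $r=1$ and $Q=P$, and write $\phi_z$ and $H_z$ for the objects associated with $h_z$. By \eqref{eq:inj}, the variance of $H_z$ under $P$ is at most $C/(1\vee mt)$.

The facet hyperplanes of $k$ simplices produce at most $(Ckm)^d$ sign patterns in $z$. Hence the class $\{2^{-d}h_z\}$ has VC dimension $v\le Cd\log m$. Its $L_2$ covering numbers are at most $(C/\eps)^{2v}$ for every probability measure (van der Vaart and Wellner, 1996, Theorem 2.6.7).

Each $H_z$ is an average of $h_z$ with respect to the same probability measure. By Jensen's inequality, the centered functions $H_z$ therefore have covering numbers at most $(C2^d/\eps)^{2v}$.

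Apply Lemma~\ref{lem:kolt} conditionally on $X_W$, with $M$ a large constant and $\sigma^2=M^2/(1\vee mt)$. Then $V\le Cd^2\log m$, and \eqref{eq:avg} gives
\[
\E\sup_z|F_n(z)-F(z)|\le\int_0^1\E\sup_z|\phi_z'(t)|\,dt\le C\Big(\sqrt{\frac{mV}n}+\frac{mV}n\Big).
\]
This proves (a) when $d^3\log m\le n$. Otherwise, use $F\le1$ and $F_n\le e$, the latter being \eqref{eq:dom} with $t=0$.

\paragraph{Part (b).}
For $d\le\log n$, the claim follows from (a). By affine invariance, we may therefore assume that
\begin{equation}\label{eq:regime}
P\text{ is isotropic and log-concave},\qquad d\to\infty,\qquad d^2/n\to0 .
\end{equation}
Let $\Delta(K,z)$ be the distance from $z$ to $\aff X_K$, and put
\[
\rho_c=n^{-30d/c},\qquad\eps_n=(2^{21}d^2/n)^{d/10}.
\]
Note that $\eps_n$ decays faster than every power of $n$. This is seen by treating the cases $d\le n^{1/4}$ and $d>n^{1/4}$ separately.

The first lemma says that few faces pass very close to any one point. It is proved in section~\ref{sec:faces}.

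\begin{lemma}\label{lem:faces}
Under \eqref{eq:regime}, the following holds with probability tending to one. All $X_i$ satisfy $\|X_i\|\le n$. For every $z$ with $\|z\|\le n$ there is a set $S(z)\subseteq[n]$ with $|S(z)|\le d$ such that, for each $1\le c\le d$, the sets $K$ with
\[
|K|=m-c,\qquad K\cap S(z)=\emptyset,\qquad\Delta(K,z)\le\rho_c
\]
form at most a fraction $2^{-d}\eps_n$ of all $(m-c)$-subsets of $[n]$.

If $P$ is Gaussian and $\|z\|\le n^{-1/5}$, then $S(z)=\emptyset$, and $z$ lies on no line through two observations.
\end{lemma}

Let $F_\ell(z,Q)$ be the average of $\int h_z(X_K,\cdot)\,dQ^\ell$ over all $(m-\ell)$-subsets $K$. Let $F_\ell^S(z,Q)$ be the contribution of the subsets that meet $S$. Then
\[
\phi_z(t)=\sum_{\ell=0}^mb_\ell(t)F_\ell(z,Q).
\]
By \eqref{eq:dom} and the inequality $b_\ell(\ell/m)\ge1/(m+1)$,
\begin{equation}\label{eq:link}
F_\ell(z,Q)\le e(m+1),\qquad\sum_\ell b_\ell(t)F_\ell^S(z,Q)\le2e\,|S|\,\frac mn .
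\end{equation}
For the second bound, sum over the position and the index of a vertex from $S$, and apply \eqref{eq:dom} with $q=m-1$.

Write $P_\theta$ for the translate of $P$ by $\theta$. The next lemma, proved in section~\ref{sec:cont}, shows that $F_\ell$ becomes more regular as $\ell$ increases.

\begin{lemma}\label{lem:cont}
There is an absolute constant $A$ such that the following holds for large $n$ on the event of Lemma~\ref{lem:faces}. Let $1\le\ell_*\le m$, $\|z\|,\|z'\|\le n$ and $\|\theta\|,\|\theta'\|\le1$. Suppose that $\|z-z'\|\vee\|\theta-\theta'\|\le n^{-Ad/\ell_*}$. Then for all $\ell$ with $\ell\vee1\ge\ell_*$,
\[
F_\ell(z,P_\theta)\le F_\ell(z',P_{\theta'})+n^{-6}+F_\ell^{S(z)}(z,P_\theta).
\]
\end{lemma}

We now divide $[0,1]$ dyadically. Put $j_*=\lceil\log_2m\rceil$ and $t_j=2^{-j}$. Let $I_j=[t_{j+1},t_j]$ for $0\le j<j_*$, and let $I_{j_*}=[0,t_{j_*}]$. Define
\[
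\ell_j=\lceil mt_j/8\rceil\ \text{ if }mt_j\ge C_0\log n,\qquad\ell_j=1\ \text{ otherwise}.
\]
If $C_0$ is large, Chernoff's bound gives
\begin{equation}\label{eq:bin}
\PP\big(\mathrm{Bin}(m-3,t)\vee1<\ell_j\big)\le n^{-6}\qquad\text{for all }t\in I_j .
\end{equation}
Let $\mathcal N_j$ be a minimal $n^{-Ad/\ell_j}$-net of the ball $\|z\|\le n$. Then $\log|\mathcal N_j|\le Cd^2\log(n)/\ell_j$. Hence, for a large enough $C_1$, the numbers
\[
p_j=\frac{C_1d^2\log^2n}{mt_j}
\]
satisfy $p_j\ge m$ and $|\mathcal N_j|e^{-p_j}\le1/n$.

Take $Q=P$, and write $R_r(I;z)$ for the remainder associated with $h_z$. Theorem~\ref{thm:moment}, Markov's inequality and the union bound show that, with probability tending to one,
\[
|R_1(I_j;z')|\le\frac{Cd\log n}{\sqrt n}\qquad\text{for all }j\le j_*\text{ and }z'\in\mathcal N_j .
\]
The quantity $R_1(I_j;z)$ is the difference of the values of $\phi_z$ at the endpoints of $I_j$. By Lemma~\ref{lem:cont}, used in both directions, together with \eqref{eq:link} and \eqref{eq:bin}, it changes by at most $Cd^2/n$ when $z$ is moved to the nearest point of $\mathcal N_j$. Summing over $j$ gives $|F_n(z)-F(z)|\le C\omega_n$ for all $\|z\|\le n$.

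For $\|z\|>n$, we have $F_n(z)=0$ and $F(z)\le m2^de^{1-n/\sqrt d}$, which is negligible.

\paragraph{Part (c).}
Put $\eps=\min(1,d/\sqrt n)/32$. Given the residuals $X_i-\bar X$, which are independent of $\bar X$, we can write $2^d\tilde D(z)=G(z-\bar X)$ for a fixed function $G$. Let $\mathcal A$ be the set of all $a$ such that $\sup_z|G(z-a)-F(z)|\le\eps$.

If $w\ne0$ is the difference of two points of $\mathcal A$, then $|F(z+w)-F(z)|\le2\eps$ for all $z$. Take $k=\lceil1/(\sqrt m\|w\|)\rceil$. Lemma~\ref{lem:pop} gives
\[
\tfrac14<1-F(kw)\le2k\eps\le\tfrac1{16}+\frac{2\eps}{\sqrt m\|w\|}.
\]
Hence $\|w\|\le\frac13\sqrt{d/n}$. By \eqref{eq:ball}, $\PP(\bar X\in\mathcal A)\le(\sqrt e/3)^d$.\qed

\subsection{Proof of Theorem \ref{thm:median}}

We may assume that $P=N(0,I_d)$. Note that $r_n\le n^{-1/5}$ for large $n$, and that $mr_n^2\to0$. We work on the event of Lemma~\ref{lem:faces}. For each $z$, we apply \eqref{eq:taylor} with $r=3$ and with the reference measure $Q=P_z$ centered at $z$.

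\paragraph{The first two projections.}
Let $\xi$ be uniformly distributed on the unit sphere, and put
\[
k_z(x,y)=\E_\xi\big[\sgn\ip\xi{x-z}\,\sgn\ip\xi{y-z}\big].
\]
The event $h_z>0$ occurs when all coefficients of the linear dependence among the vectors $x_i-z$ have the same sign. Reflecting a vertex through $z$ changes the sign of its own coefficient only. By the symmetry of $P_z$, it follows that $\int h_z\,dP_z^m=1$ and $\int h_z(x,\cdot)\,dP_z^{m-1}=1$ for $x\ne z$.

Next, let $x-z$ and $y-z$ be linearly independent. Their coefficients have the same sign exactly when the hyperplane through $z$ and the other $d-1$ vertices separates $x$ from $y$. The normal of this hyperplane is uniformly distributed, so $\int h_z(x,y,\cdot)\,dP_z^{m-2}=1-k_z(x,y)$. Consequently, for $\|z\|\le r_n$,
\begin{equation}\label{eq:exp}
F_n(z)=1-\binom m2U_n(k_z)+R_3([0,1];z).
\end{equation}
Up to normalization, $U_n(k_z)$ is the uniformity statistic of Ajne (1968), applied to the directions of the vectors $X_i-z$.

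\paragraph{The remainder.}
Use the intervals $I_j$ and the numbers $\ell_j,p_j$ of section~\ref{sec:proof2}. Let $\mathcal N_j$ now be a net of the ball $\|z\|\le r_n$ with the same mesh as before.

For every event $\Omega$, the Cauchy--Schwarz inequality gives $P^n(\Omega)\le e^{n\|z\|^2/2}P_z^n(\Omega)^{1/2}$. For $z'\in\mathcal N_j$, apply Theorem~\ref{thm:moment} under $P_{z'}^n$ with $p=2p_j+n\|z'\|^2$. Since $pmt_j/n\to0$, we obtain
\[
|R_3(I_j;z')|\le C\Big(\frac{d^2\log^2n}n+mt_j\|z'\|^2\Big)^{3/2}
\]
outside an event of $P^n$-probability at most $e^{-p_j}$. With probability tending to one, this holds for all $j$ and all $z'\in\mathcal N_j$.

To pass from the net to the ball, write $\phi_z'''(t)=\sum_\ell b_\ell'''(t)F_\ell(z,P_z)$. Each $b'''_\ell(t)$ is $(m)_3$ times a signed combination of the $\mathrm{Bin}(m-3,t)$ probabilities of $\ell-3,\ldots,\ell$, with total weight $8$. Therefore $\sum_\ell|b_\ell'''(t)|\le8m^3$. By \eqref{eq:bin}, for $t\in I_j$ the terms with $\ell\vee1<\ell_j$ contribute at most $8m^3n^{-6}$ to this sum.

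Since $S(z)=\emptyset$ in the ball, Lemma~\ref{lem:cont} and \eqref{eq:link} show that $R_3(I_j;z)$ changes by at most $n^{-2}$ when $z$ is moved to the nearest point of $\mathcal N_j$. Summing over $j$, we get, uniformly over $\|z\|\le r_n$,
\begin{equation}\label{eq:rem}
|R_3([0,1];z)|\le\frac{Cd^3\log^4n}{n^{3/2}}+C\big(m\|z\|^2\big)^{3/2}=o(1)\Big(\frac{d^2}n+d\|z\|^2\Big).
\end{equation}

\paragraph{The quadratic term.}
Let $G_z(\xi)=n^{-1}\sum_i\sgn\ip\xi{X_i-z}$, and let $\|\cdot\|_*$ be the $L_2$ norm with respect to $\xi$. Then
\[
U_n(k_z)=U_n(k_0)+\frac n{n-1}\big(\|G_z\|_*^2-\|G_0\|_*^2\big).
\]
For unit vectors $u,v$ we have $|k_0(u,v)|=\frac2\pi|\arcsin\ip uv|\le|\ip uv|$. The kernel $k_0$ is degenerate, so $U_n(k_0)=O_P(n^{-1}d^{-1/2})$. Also, $\E\|G_0\|_*^2=1/n$.

Write
\[
G_z(\xi)=G_0(\xi)-\sqrt{2/\pi}\,\ip\xi z+e_z(\xi).
\]
The mean of $e_z(\xi)$ is at most $C|\ip\xi z|^3$ in absolute value. Its centered part is an increment, over an interval of length at most $r_n$ starting at $0$, of the empirical process of the standard normal variables $\ip\xi{X_i}$. The supremum of these increments has second moment at most $Cr_n/n$ (van der Vaart and Wellner, 1996, Theorem 2.14.1). Integrating over $\xi$ gives, uniformly in the ball,
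\[
\|e_z\|_*\le O_P\big(\sqrt{r_n/n}\big)+Cr_n^2\|z\|/\sqrt d .
\]
Next, $\E_\xi\ip\xi z^2=\|z\|^2/d$, and $\E_\xi[\xi\sgn\ip\xi x]=\sqrt{2/\pi}\,x/(\|x\|\,\E\chi_d)$. It follows that
\[
\|G_z\|_*^2-\|G_0\|_*^2=\frac2{\pi d}\big(\|z\|^2-2\ip{\tilde X}z\big)+o_P(1)\Big(\frac1n+\frac{\|z\|^2}d\Big),
\qquad\tilde X:=\frac d{n\,\E\chi_d}\sum_{i=1}^n\frac{X_i}{\|X_i\|}.
\]
Since $(\E\chi_d)^2\ge d-1$, we have
\[
\E\|\tilde X-\bar X\|^2=\frac1n\Big(\frac{d^2}{(\E\chi_d)^2}-d\Big)\le\frac2n .
\]
As $d\to\infty$, we may thus replace $\tilde X$ by $\bar X$ without changing the error term. Together with \eqref{eq:exp} and \eqref{eq:rem}, this proves (a).

\paragraph{Part (b).}
Suppose that $F_n(z)\ge\max F_n-\gamma_n$. Comparing with $F_n(0)$ and using Theorem~\ref{thm:uniform}(b), we get $F(z)\ge1-O_P(\omega_n)$. Lemma~\ref{lem:pop} then gives $m\|z\|^2=O_P(\omega_n)=o_P(mr_n^2)$.

With probability tending to one, all such points $z$, as well as $\bar X$, therefore lie in the ball of radius $r_n$. Part (a) and the inequality $F_n(z)\ge F_n(\bar X)-\gamma_n$ yield
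\[
\|z-\bar X\|^2\le o_P(1)\big(d/n+\|\bar X\|^2+\|z-\bar X\|^2\big).
\]
Since $\|\bar X\|^2=O_P(d/n)$, the claim follows.\qed

\subsection{Proof of Theorem \ref{thm:closed}}

Again let $P=N(0,I_d)$. Almost surely, $\bar D_n(X_i)=D_n(X_i)+m/n$ for all $i$. We first show that, almost surely and for large $n$,
\begin{equation}\label{eq:bdry}
\bar D_n(z)-D_n(z)\le Cm^2/n^2\qquad\text{for all }z\notin\{X_1,\ldots,X_n\}.
\end{equation}
If such a point lies on the boundary of a sample simplex, then it lies in the relative interior of a face $\conv X_T$ with $2\le|T|\le d$. Fix $j=|T|$ and put $c=m-j$.

Suppose that $T_1,\ldots,T_L$ are such faces for the same $z$, and that each $T_a$ contains an index $i_a$ belonging to no earlier face. Solving successively for the points $X_{i_a}$, we express the sample as a smooth function of $z$, the barycentric coordinates of $z$ in each face, and the other $n-L$ observations. The number of these parameters is
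\[
d+L(j-1)+(n-L)d=nd+d-Lc .
\]
If $Lc>d$, the sample belongs to a Lebesgue null set. Hence $L\le d/c$ almost surely.

Taking a maximal sequence, we see that all the faces in question lie in a set of at most $jd/c$ indices. There are thus at most $(ed/c)^j$ of them, and each belongs to at most a fraction $(m/n)^j$ of the simplices. The left side of \eqref{eq:bdry} is therefore at most
\[
\sum_{2\le j\le d/2}\Big(\frac{2em}n\Big)^j+d\Big(\frac{edm}n\Big)^{d/2}\le\frac{Cm^2}{n^2}.
\]

\paragraph{Part (a).}
By \eqref{eq:dom} with $t=0$, we have $F_n\le e^{m^2/n}$ everywhere. By \eqref{eq:bdry}, away from the observations
\[
2^d\bar D_n\le e^{m^2/n}+C\kappa_nm/n .
\]
For large $n$ this is smaller than $\kappa_n\le2^d\bar D_n(X_1)$. So every maximizer is an observation. Since $n\le m2^d$, inequality \eqref{eq:ball} gives
\[
\PP\big(\min_i\|X_i\|\le\sqrt d/4\big)\le m(\sqrt e/2)^d\to0 .
\]

\paragraph{Part (b).}
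Here $d\le\log_2n$, so Theorems~\ref{thm:uniform}(b) and \ref{thm:median} apply. If an observation $X_i$ maximizes $\bar D_n$, then $F_n(X_i)+\kappa_n\ge F_n(0)$, and so
\[
F(X_i)\ge1-\kappa_n-O_P(\omega_n).
\]
We rule this out in two cases.

If $n\le8^d$, then \eqref{eq:ball} shows that $\min_i\|X_i\|\ge\sqrt d/20$ with probability tending to one. Lemma~\ref{lem:pop} then gives $\max_iF(X_i)\to0$, which contradicts $\limsup\kappa_n<1$.

If $n>8^d$, then $\kappa_n\le mn^{-2/3}=o(\omega_n)$. Lemma~\ref{lem:pop} then places $X_i$ in the ball of radius $r_n$, which contains no observations by Lemma~\ref{lem:faces}.

Thus, with probability tending to one, no maximizer of $\bar D_n$ is an observation. By \eqref{eq:bdry}, each maximizer $z$ satisfies $F_n(z)\ge\max F_n-Cm/n$. Since $m/n=o(d^2/n)$, Theorem~\ref{thm:median}(b) completes the proof.\qed

\subsection{Proof of Lemma \ref{lem:faces}}
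\label{sec:faces}

By \eqref{eq:lc}, we may assume that $\max_i\|X_i\|\le n$. We use the following observation twice. Suppose that $\sum_{i\in K}\lambda_i=1$ and $\|\sum_{i\in K}\lambda_iX_i-z'\|\le s$. Then every $i\in K$ with $\lambda_i\ne0$ satisfies
\begin{equation}\label{eq:solve}
\operatorname{dist}\big(X_i,\ \aff(z',X_{K\setminus\{i\}})\big)\le s/|\lambda_i| .
\end{equation}
The affine subspace in \eqref{eq:solve} has codimension at least $m-|K|$.

\paragraph{Small faces.}
Call $T$ small if $1\le|T|\le d/10$, and put $s_0=n^{-6}$. Suppose that $T$ is small and $\Delta(T,z)\le s_0$. Let $z'$ be the point nearest to $z$ in an $s_0$-net of the ball $\|z\|\le n$. Some coefficient has $|\lambda_i|\ge1/d$, so the distance in \eqref{eq:solve} is at most $2ds_0$.

For fixed $(z',T,i)$, this event has probability at most $(Cds_0)^{0.9d}\le n^{-4.5d}$ by \eqref{eq:lc}. The events associated with disjoint sets are independent. Hence the probability that some $z$ has two disjoint small sets within distance $s_0$ is at most $(3n^7)^d\,n^{d/5}\,n^{-9d}\to0$.

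Let $S(z)$ be a small set with $\Delta(S(z),z)\le s_0$ if one exists, and let $S(z)=\emptyset$ otherwise. Then
\begin{equation}\label{eq:small}
\Delta(T,z)>s_0\qquad\text{for every small }T\text{ disjoint from }S(z).
\end{equation}

In the Gaussian case, the mean of $X_T$ is independent of the differences of its points. So $\Delta(T,0)$ has the law of $\chi_{m-|T|}/\sqrt{|T|}$. By \eqref{eq:ball}, the probability that $\Delta(T,0)\le2n^{-1/5}$ for some small $T$ is at most $n^{d/10}(2n^{-1/5})^{0.9d}\to0$. This proves the last assertion of the lemma.

\paragraph{Large faces.}
Fix $c$, and put $\rho=\rho_c$ and $L=\lceil2d/c\rceil$. Call $K$ bad for $z$ if it satisfies the three conditions displayed in the lemma. By \eqref{eq:small}, a bad set has more than $d/10$ elements.

Suppose that $K_1,\ldots,K_L$ are bad for the same $z$, and that each overlap $T_a=K_a\cap\bigcup_{b<a}K_b$ has at most $d/10$ elements. Let $y=\sum_{i\in K_a}\lambda_iX_i$ be the point of $\aff X_{K_a}$ nearest to $z$.

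If $T_a\ne\emptyset$, then \eqref{eq:small} gives
\[
s_0/2\le\operatorname{dist}(y,\aff X_{T_a})\le2n\sum_{i\in K_a\setminus T_a}|\lambda_i| .
\]
Hence $|\lambda_{i_a}|\ge n^{-8}$ for some $i_a\in K_a\setminus T_a$. This is also true if $T_a=\emptyset$. Let $z'$ be the point nearest to $z$ in a $\rho$-net. Then, for every $a$, the distance in \eqref{eq:solve} with $K=K_a$ and $i=i_a$ is at most $2\rho n^8$.

Fix $z'$ and the pairs $(K_a,i_a)$. The first $a-1$ of these events do not involve $X_{i_a}$. Given all other observations, the $a$-th event has probability at most $(\rho n^9)^c\le n^{-21d}$. There are at most $n^d$ choices for each pair. The probability that such a sequence exists is therefore at most
\[
(3n/\rho)^d\,n^{-20dL}\le n^{2d-10d^2/c}\le n^{-8d}.
\]
A union bound over $c$ shows that, with probability tending to one, no such sequence exists for any $c$ and $z$.

Now take a maximal sequence of bad sets with overlaps of size at most $d/10$. It has fewer than $L$ terms, so its union has at most $2d^2$ elements. Every bad set has more than $d/10$ indices in this union. The fraction of $(m-c)$-subsets with this property is at most $2^d(2d^2/n)^{d/10}=2^{-d}\eps_n$.\qed

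\subsection{Proof of Lemma \ref{lem:cont}}
\label{sec:cont}

Put $\eta=n^{-Ad/\ell_*}$ and $\rho=n^{-30d/\ell_*}$, where $A>30$. The subsets $K$ that meet $S(z)$ contribute $F_\ell^{S(z)}(z,P_\theta)$. We consider the remaining subsets.

Suppose first that $\ell=0$, so that $\ell_*=1$. By Lemma~\ref{lem:faces}, the simplices with a facet hyperplane within $\rho_1$ of $z$ contribute at most $m\eps_n$. For all other simplices $h_z=h_{z'}$, because $\eta<\rho_1$. This proves the lemma for $\ell=0$.

Let $\ell\ge\ell_*$. The bad sets $K$ contribute at most $\eps_n$. For every other $K$ there is an affine function $\varphi$ that vanishes on $X_K$ and satisfies $\varphi(z)=1$ and $\|\nabla\varphi\|\le1/\rho$. If $K$ is empty, take $\varphi\equiv1$. The invertible affine map
\[
\Psi(x)=x+\varphi(x)(z'-z)
\]
fixes $X_K$ and sends $z$ to $z'$. Therefore $h_z(X_K,x_1,\ldots,x_\ell)=h_{z'}(X_K,\Psi x_1,\ldots,\Psi x_\ell)$.

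Put $\Psi_0(x)=\Psi(x+\theta)-\theta'$ and $\beta=Cn\eta/\rho\le Cn^{1-(A-30)/2}$. If the constant in $\beta$ is large enough, then $\det\Psi_0\ge1-\beta$, and the vector $w=(\Psi_0x-x)/\beta$ satisfies $\|w\|\le1/9$ whenever $\|x\|\le n$. For such $x$, log-concavity of the density $f$ and \eqref{eq:lc} give
\[
f\Big(\frac{\Psi_0x}{1+\beta}\Big)=f\Big(\frac{x+\beta w}{1+\beta}\Big)\ge f(x)^{\frac1{1+\beta}}f(w)^{\frac\beta{1+\beta}}\ge e^{-Cd\beta}f(x).
\]
Let $P^+$ be the law of $(1+\beta)X_1$; it does not depend on $K$. We have shown that $\Psi_0$ maps the restriction of $P$ to $\{\|x\|\le n\}$ to a measure dominated by $e^{Cd\beta}P^+$. Averaging over $K$, we obtain
\begin{equation}\label{eq:plus}
F_\ell(z,P_\theta)\le e^{Cdm\beta}F_\ell(z',P^+_{\theta'})+m2^de^{1-n/\sqrt d}+\eps_n+F_\ell^{S(z)}(z,P_\theta).
\end{equation}

It remains to replace $P^+$ by $P$. The same domination with the identity in place of $\Psi_0$ shows that the total variation distance $\beta'$ between $P$ and $P^+$ is at most $Cd\beta+e^{1-n/\sqrt d}$. The measure $\nu=P_{\theta'}+(P^+_{\theta'}-P_{\theta'})_+$ dominates both $P_{\theta'}$ and $P^+_{\theta'}$, and it has mass $1+\beta'$.

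All the differences $F_\ell(z',\nu)-F_\ell(z',P_{\theta'})$ are nonnegative. In their sum, single out one coordinate integrated against $\nu-P_{\theta'}$, bound the measure in the other coordinates by $\nu$, and apply \eqref{eq:dom} with $q=m-1$. This gives
\[
\sum_\ell b_\ell(t)\big(F_\ell(z',\nu)-F_\ell(z',P_{\theta'})\big)\le2em\beta'(1+\beta')^m .
\]
Taking $t=\ell/m$, we conclude that $F_\ell(z',P^+_{\theta'})\le F_\ell(z',P_{\theta'})+Cm^2\beta'$. Insert this in \eqref{eq:plus}, use \eqref{eq:link}, and choose $A$ large. The error terms then add up to at most $n^{-6}$.\qed

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Adamczak, R. (2006). Moment inequalities for U-statistics. \emph{Ann. Probab.} 34, 2288--2314.
\item Ajne, B. (1968). A simple test for uniformity of a circular distribution. \emph{Biometrika} 55, 343--354.
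\item Arcones, M. A., Chen, Z. and Gin\'e, E. (1994). Estimators related to U-processes with applications to multivariate medians: asymptotic normality. \emph{Ann. Statist.} 22, 1460--1477.
\item Arcones, M. A. and Gin\'e, E. (1993). Limit theorems for U-processes. \emph{Ann. Probab.} 21, 1494--1542.
\item Burr, M. A., Rafalin, E. and Souvaine, D. L. (2006). Simplicial depth: an improved definition, analysis, and efficiency for the finite sample case. \emph{DIMACS Ser. Discrete Math. Theoret. Comput. Sci.} 72, 195--209.
\item Chen, M., Gao, C. and Ren, Z. (2018). Robust covariance and scatter matrix estimation under Huber's contamination model. \emph{Ann. Statist.} 46, 1932--1960.
\item D\"umbgen, L. (1992). Limit theorems for the simplicial depth. \emph{Statist. Probab. Lett.} 14, 119--128.
\item Gnettner, F., Yeon, H. and Kokoszka, P. (2026). Dimension-invariant uniform consistency of the empirical spatial distribution function and its associated spatial depth estimator. arXiv:2607.16092.
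\item Heilig, C. and Nolan, D. (2001). Limit theorems for the infinite-degree U-process. \emph{Statist. Sinica} 11, 289--302.
\item Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} 19, 293--325.
\item Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 13--30.
\item Jentsch, C., Nagy, S. and Wendler, M. (2026). Resampling simplicial depth. arXiv:2608.11131.
\item Koltchinskii, V. (2011). \emph{Oracle Inequalities in Empirical Risk Minimization and Sparse Recovery Problems}. Springer.
\item Liu, R. Y. (1990). On a notion of data depth based on random simplices. \emph{Ann. Statist.} 18, 405--414.
\item Lov\'asz, L. and Vempala, S. (2007). The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms} 30, 307--358.
\item Minsker, S. and Yao, S. (2026). Deviation inequalities for U-processes of growing order, with applications to half-space depth. arXiv:2608.12056.
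\item Mosler, K. and Mozharovskyi, P. (2022). Choosing among notions of multivariate depth statistics. \emph{Statist. Sci.} 37, 348--368.
\item van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\item von Mises, R. (1947). On the asymptotic distribution of differentiable statistical functions. \emph{Ann. Math. Statist.} 18, 309--348.
\item Wagner, U. and Welzl, E. (2001). A continuous analogue of the upper bound theorem. \emph{Discrete Comput. Geom.} 26, 205--219.
\item Wendel, J. G. (1962). A problem in geometric probability. \emph{Math. Scand.} 11, 109--111.
\end{list}}

\end{document}
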